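# SLICE MAPS AND THE COMMUTATION THEOREM FOR C\*-TENSOR PRODUCTS OF VON NEUMANN ALGEBRAS

Claude

*Autonomous unpublished manuscript*

**Abstract.** It is shown that a properly infinite von Neumann subalgebra $N$ of a von Neumann algebra $M$ has the slice map property in $M\otimes_{\min}B(\ell^2)$ if and only if there is a conditional expectation of $M$ onto $N$. For von Neumann algebras $P_1$ and $P_2$ with properly infinite commutants, Tomita's commutation formula holds in $B(H_1)\otimes_{\min}B(H_2)$, or in $B(H_1)\otimes_{\max}B(H_2)$, exactly when both algebras are injective. Otherwise it fails for every C\*-norm. The positive half answers Wassermann's questions about masas in maximal tensor products. For free group factors the slice map property fails against every non-exact C\*-algebra.

## 1. Introduction.

If $P_1$ and $P_2$ are von Neumann algebras, Tomita's theorem identifies the commutant of $P_1\bar\otimes P_2$ with $P_1'\bar\otimes P_2'$. Tomiyama asked whether relative commutants behave in the same way in C\*-tensor products (see [**2**]). For centres they do, by Haydon and Wassermann [**10**] for the minimal norm and by Archbold [**1**] and Batty [**4**] for all norms. For general C\*-subalgebras they do not [**2**]. Wassermann [**24**] treated maximal abelian self-adjoint subalgebras (*masas*) with the Kadison–Singer extension property, and asked what happens for arbitrary masas of $B(H)$ in the maximal norm.

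For the minimal norm, commutation is an instance of the *slice map problem* [**19**], [**21**]. Write $\odot$ for the algebraic and $\otimes$ for the minimal tensor product. Given $N\subseteq M$ and a C\*-algebra $D$, the Fubini product is
$$F(N,D)=\{x\in M\otimes D:(\mathrm{id}\otimes\psi)(x)\in N\text{ for all }\psi\in D^*\},$$
and the problem is to decide when $F(N,D)=N\otimes D$. If $N=P'\cap M$, then $F(N,D)$ is the relative commutant $(P\otimes1)^c$. The classical counterexamples use ideals and other subalgebras which are not weakly closed (see [**11**], [**12**]). For von Neumann subalgebras there is an evident sufficient condition, namely the existence of a conditional expectation of $M$ onto $N$.

Our main result, Theorem 9, is that this condition is also necessary when $N$ is properly infinite, and that $D=B(\ell^2)$ suffices as a test. Every inclusion is covered after tensoring with $B(\ell^2)$. The element which violates the slice map property is constructed in the maximal tensor product, so it obstructs the commutation formula for all C\*-norms at once. In the other direction, Theorem 2 proves the formula in $M\otimes_{\max}D$ for all injective subalgebras, and for all subalgebras when $M$ is finite. Together these results characterise injectivity by the C\*-form of Tomita's theorem (Theorem 10). Without amplification we do not settle the case of a general type II$_1$ algebra, but Theorem 11 covers the free group factors.

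The closest earlier results state that a completely bounded projection onto a von Neumann subalgebra can be replaced by a conditional expectation. They are due to Christensen and Sinclair [**5**], Pisier [**15**] and, in full generality, Haagerup (see [**17**, Chapter 23] and [**3**]). Such a projection gives the slice map property, so Theorem 9 contains these results. We use the comparison of row and column norms from [**9**] and [**15**], and the property (T) projection from [**23**]. The additional idea is to multiply that projection by an *unbounded* sequence of matrices over $N$. The sequence can be approximated, in a suitable weaker norm, by bounded sequences over $M$, but not by bounded sequences over $N$.

All inclusions of von Neumann algebras are unital unless stated otherwise. A *conditional expectation* is a projection of norm one, not necessarily normal.

## 2. Commutants in the maximal tensor product.

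We use two known facts.

(K) If $M$ is a von Neumann algebra and $\mathbb F$ is a free group, the maximal norm on $M\odot C^*(\mathbb F)$ is the supremum of the norms in those representations which are normal on $M$ (Kirchberg [**13**]; see also [**16**]).

(P) Let $Q\subseteq M$ be von Neumann algebras, with $Q$ injective or $M$ finite. For $a\in M^n$, the weak\*-closed convex hull of $\{uau^*:u\in\mathcal U(Q)\}$ meets $(Q'\cap M)^n$. For injective $Q$ this is Schwartz's property P [**6**], [**7**]. For finite $M$ it follows from the Ryll-Nardzewski theorem. In particular, by compactness, there is a conditional expectation of $M$ onto $Q'\cap M$.

**Lemma 1.** *Let $M$ be a von Neumann algebra, let $d_1,\dots,d_n$ be linearly independent elements of a C\*-algebra $D$, and identify $V=M\odot\mathrm{span}\{d_i\}$ with $M^n$. There are $M$-bimodule maps $\theta_m$ from $V$ into a C\*-algebra containing $M$ such that the seminorms $\|y\|_m=\|\theta_m(y)\|$ are weak\* lower semicontinuous and decrease pointwise to $\|y\|_{\max}$ as $m\to\infty$.*

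*Proof.* Adjoining a unit, we may assume that $D=C^*(\mathbb F)/J$. Choose lifts $\tilde d_i$ of the $d_i$. For $e$ in the upward directed set $\Lambda=\{e\in J_+:\|e\|<1\}$ put
$$\theta_e\Big(\sum a_i\otimes d_i\Big)=\sum a_i\otimes\tilde d_i(1-e)^{1/2}\in M\otimes_{\max}C^*(\mathbb F).$$
The seminorms $\|\theta_e(\cdot)\|$ decrease as $e$ increases, and they are weak\* lower semicontinuous by (K). Their infimum is $\|\cdot\|_{\max}$, because $M\otimes_{\max}D$ is the quotient of $M\otimes_{\max}C^*(\mathbb F)$ by the closure of $M\odot J$.

It remains to replace $\Lambda$ by a sequence. Each tuple $(\tilde d_i(1-e)^{1/2})_i$ lies in the subalgebra generated by countably many free generators, and this subalgebra is a retract of $C^*(\mathbb F)$. Relabelling the generators therefore moves the tuple into the separable space $C^*(\mathbb F_\infty)^n$ without changing the associated seminorm. A countable dense subset of the relabelled tuples gives a countable subset of $\Lambda$ with the same infimum. Take an increasing sequence in $\Lambda$ which eventually dominates each member of this subset. $\square$

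**Theorem 2.** *Let $P\subseteq M$ be von Neumann algebras, with $P$ injective or $M$ finite, and let $N=P'\cap M$. For every C\*-algebra $D$,*
$$(P\otimes1)^c=N\otimes_{\max}D\quad\text{in }M\otimes_{\max}D.$$

*Proof.* The conditional expectation onto $N$ identifies $N\otimes_{\max}D$ with the closure of $N\odot D$. Let $y\in M\odot D$, and suppose that $\|[y,u]\|_{\max}<\delta$ for all $u$ in the unit ball $P_1$ of $P$. Here $u$ stands for $u\otimes1$. It suffices to show that $y$ is within $4\delta$ of $N\odot D$. Apply Lemma 1 to a space $V$ containing $y$.

1\. The weak\*-closed sets $F_m=\{u\in P_1:\|[y,u]\|_m\le\delta\}$ cover $P_1$. By Baire's theorem, some $F_m$ contains a relative weak\* neighbourhood of a point $u_0$. Hence there is a positive normal functional $\varphi$ on $P$ such that
$$(1-q)u_0(1-q)\pm u\in F_m$$
whenever $q\in P$ is a projection with $\varphi(q)<1$ and $u\in qP_1q$. Subtracting gives
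$$\|[y,u]\|_m\le\delta\qquad(u\in qP_1q,\ \varphi(q)<1).\tag{1}$$

2\. Write $1$ as a finite sum of central projections $z_j$ of $P$, each of which either has $\varphi(z_j)<1$ or is minimal in the centre. Choose a unital full matrix subalgebra $B_j\subseteq Pz_j$ and a minimal projection $q_j\in B_j$ such that either $\varphi(q_j)<1$ or $B_j=Pz_j$. This is possible because an infinite dimensional factor has unital matrix subalgebras of every size. Put $B=\bigoplus B_j$ and $Q=B'\cap P$. Then $B$ and $Q$ generate $P$, and $Q$ is injective if $P$ is.

Since $\mathcal U(B)$ is compact, we may increase $m$ so that $\|[y,u]\|_m\le\delta$ for all $u\in\mathcal U(B)$. The Haar average $y'$ of $uyu^*$ over $\mathcal U(B)$ commutes with $B$, and $\|y-y'\|_m\le\delta$.

3\. For $u\in\mathcal U(Q)$, the element $\theta_m([y',u])$ commutes with $B$. Hence
$$\|[y',u]\|_m=\max_j\|[y',uq_j]\|_m\le3\delta.$$
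Indeed, the $j$th commutator vanishes if $B_j=Pz_j$, and (1) applies otherwise. By (P), the weak\*-closed convex hull of the elements $uy'u^*$ contains some $y''$ which commutes with $Q$. It also commutes with $B$, so $y''\in N\odot D$. Lower semicontinuity gives $\|y'-y''\|_m\le3\delta$, and thus $\|y-y''\|_{\max}\le4\delta$. $\square$

**Corollary 3.** *For $i=1,2$ let $P_i\subseteq M_i$ be von Neumann algebras, with $P_i$ injective or $M_i$ finite, and let $N_i=P_i'\cap M_i$. Then $(P_1\odot P_2)^c=N_1\otimes_{\max}N_2$ in $M_1\otimes_{\max}M_2$.*

*Proof.* Apply Theorem 2 to $P_1$ with $D=M_2$, and then to $P_2$ with $D=N_1$. $\square$

**Note.** For masas $C$, $C_1$, $C_2$ of $B(H)$ we obtain $(C\otimes1)^c=C\otimes D$ in $B(H)\otimes_{\max}D$, and $C_1\otimes C_2$ is maximal abelian in $B(H)\otimes_{\max}B(H)$. This answers the three commutation questions of [**24**, §4]. For atomic masas the answers also follow from [**24**] and the solution of the Kadison–Singer problem [**14**], which is not used here.

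## 3. Inclusions without a conditional expectation.

Throughout this section $N\subseteq M$ are von Neumann algebras. We regard the standard form $L^2(M)$ as a bimodule and write $[y,\eta]=y\eta-\eta y$. For standard forms and modular theory see [**18**].

Given self-adjoint $y_1,\dots,y_n\in M_d(N)$ and positive $c\in M_d(N)$, the formula
$$\mathcal L\eta=c\eta+\eta c+\sum_i[y_i,[y_i,\eta]]\tag{2}$$
defines a positive operator on $L^2(M_d(M))$ and another on $L^2(M_d(N))$. Let $\lambda_M(\mathcal L)$ and $\lambda_N(\mathcal L)$ be the least points of their spectra.

**Lemma 4.** *Suppose that $N$ has a faithful normal state $\varphi$, and that for some $C>0$ we have $\lambda_M(\mathcal L)\le C\lambda_N(\mathcal L)$ for all $d$ and all $\mathcal L$ as in (2). Then there are a non-zero central projection $z\in N$ and a conditional expectation of $zMz$ onto $Nz$.*

*Proof.* Let $\xi\in L^2(N)_+$ represent $\varphi$, and let $\Delta$ be its modular operator, so that $\xi y=\Delta^{1/2}y\xi$ for $y\in N$.

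1\. Fix $\rho_1,\dots,\rho_d>0$ with sum $1$, and put $\xi_d=\sum_p\rho_p^{1/2}\xi\otimes e_{pp}\in L^2(M_d(N))$. The data in (2) form a convex cone. For each $\mathcal L$ there is a state $\omega$ of $B(L^2(M_d(M)))$ with $\omega(\mathcal L)\le C\langle\mathcal L\xi_d,\xi_d\rangle$. By the minimax theorem, one state $\omega$ serves for all $\mathcal L$. Let $\zeta$ be its GNS vector and put $\Psi(X)=\langle X\zeta,\zeta\rangle$ for $X\in M_d(M)$. For $c\ge0$ and $Y$ in $M_d(N)$ we then have
$$\Psi(c)\le2C\langle c\xi_d,\xi_d\rangle,\qquad\|[Y,\zeta]\|^2+\|[Y^*,\zeta]\|^2\le2C\|[Y,\xi_d]\|^2.$$
The second inequality comes from the real and imaginary parts of $Y$. Since
$$\Psi(XY-YX)=\langle[Y,\zeta],X^*\zeta\rangle-\langle X\zeta,[Y^*,\zeta]\rangle,$$
it follows that
$$|\Psi(XY-YX)|\le(2C)^{1/2}\,\Psi(X^*X+XX^*)^{1/2}\,\|[Y,\xi_d]\|.$$

Put $\psi_p=\rho_p^{-1}\Psi(\,\cdot\otimes e_{pp})$, so that $\psi_p\le2C\varphi$ on $N$. Take $X=m\otimes e_{qp}$ and $Y=y\otimes e_{pq}$, where $m\in M$ and $y\in N$. With $r=\rho_q/\rho_p$ we obtain
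$$|r\psi_q(my)-\psi_p(ym)|\le2C(1+r)^{1/2}\|m\|\,\|(r^{1/2}-\Delta^{1/2})y\xi\|.\tag{3}$$

2\. Let $S$ be the set of divisors of $n!$. Divide $\{1,\dots,d\}$ into blocks, one of size $\mu$ for each $\mu\in S$, and put $\rho_p=(\mu|S|)^{-1}$ on the block of size $\mu$. Let $\psi^\mu$ be the mean of the $\psi_p$ over that block. Then $|S|^{-1}\sum_\mu\psi^\mu$ is a state of $M$. Whenever $\mu$ and $r\mu$ belong to $S$, inequality (3) holds with $\psi^\mu$ and $\psi^{r\mu}$ in place of $\psi_q$ and $\psi_p$.

For fixed rational $r>0$, the proportion of $\mu\in S$ with $r\mu\in S$ tends to $1$ as $n\to\infty$. Also $\|\psi^\mu\|\le2C$. A weak\* cluster point $\psi$ of these states therefore satisfies $\psi|_N\le2C\varphi$ and
$$|r\psi(my)-\psi(ym)|\le2C(1+r)^{1/2}\|m\|\,\|(r^{1/2}-\Delta^{1/2})y\xi\|.\tag{4}$$
This holds for rational $r>0$, and so by continuity for all $r>0$.

3\. Let $\mathcal A$ be the weak\*-dense \*-subalgebra of elements of $N$ with compact spectrum for the modular group. The equation $x^\Delta\xi=\Delta x\xi$ defines a bijection $x\mapsto x^\Delta$ of $\mathcal A$. Fix $x\in\mathcal A$, and let $[a,b]\subset(0,\infty)$ carry the spectral measure of $x\xi$ for $\Delta$. For large $n$ put $h=(b-a)/n$ and
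$$r_j=a+jh,\qquad f_j(t)=\max(0,1-|t-r_j|/h)\qquad(0\le j\le n).$$
The function $s\mapsto f_j(e^s)$ is Lipschitz with compact support, so it is the Fourier transform of an integrable function. Hence there is $x_j\in N$ with $x_j\xi=f_j(\Delta)x\xi$.

On $[a,b]$ we have $\sum f_j=1$ and $\sum r_jf_j(t)=t$. Thus $\sum x_j=x$ and $\sum r_jx_j=x^\Delta$. Moreover
$$\sum_j\|(r_j^{1/2}-\Delta^{1/2})x_j\xi\|\le(n+1)^{1/2}\,h\,a^{-1/2}\|x\xi\|,$$
which tends to $0$ as $n\to\infty$. Summing (4) over the pairs $(r_j,x_j)$ gives
$$\psi(xm)=\psi(mx^\Delta)\qquad(x\in\mathcal A,\ m\in M).\tag{5}$$
The state $\varphi$ satisfies the same identity for $m\in N$.

4\. We conclude as in Takesaki's theorem on conditional expectations. Since $\psi|_N\le2C\varphi$, the formula
$$\langle\Phi(m)a\xi,b\xi\rangle=\psi(b^*ma)\qquad(a,b\in N)$$
defines a completely positive $N$-bimodule map $\Phi:M\to B(L^2(N))$. The operators $R_x:a\xi\mapsto ax\xi$, for $x\in\mathcal A$, are bounded and weak\*-dense in $N'$. By (5), $\Phi(m)R_{x^\Delta}=R_{x^*}^*\Phi(m)$. The same identity for $\varphi$ gives $R_{x^\Delta}=R_{x^*}^*$. Hence $\Phi(M)\subseteq N$.

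The element $\Phi(1)$ is central, and it is non-zero because $\varphi(\Phi(1))=1$. Let $z$ be a non-zero spectral projection of $\Phi(1)$ on which it is invertible. Then $(z\Phi(1))^{-1}\Phi$, restricted to $zMz$, is the required expectation. $\square$

For a finite family $v=(v_i)$ put
$$\|v\|_c=\Big\|\sum v_i^*v_i\Big\|^{1/2},\qquad\|v\|_r=\Big\|\sum v_iv_i^*\Big\|^{1/2},\qquad T_v\eta=\sum v_i\eta v_i^*.$$
The next lemma is a form of the interpolation estimate of [**15**]. We include the proof.

**Lemma 5.** *If $v\in M^n$ and $T_v$ has norm at most $\varepsilon^2$ on $L^2(M)$, then $v=a+b$ in $M^n$ with $\|a\|_c\le\varepsilon$ and $\|b\|_r\le\varepsilon$.*

*Proof.* Let $\omega$ be a normal functional on $M^n$, with norms $\alpha$ and $\beta$ relative to $\|\cdot\|_c$ and $\|\cdot\|_r$. By the separation theorem it suffices to prove that $|\omega(v)|\le\varepsilon(\alpha+\beta)$.

Polar decomposition of functionals on $M_n(M)$ gives normal states $\varphi_1,\varphi_2$ with
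$$|\omega(y)|^2\le\alpha^2\varphi_1\Big(\sum y_i^*y_i\Big),\qquad|\omega(y)|^2\le\beta^2\varphi_2\Big(\sum y_iy_i^*\Big).$$
Let $(\varphi_1+\varphi_2)/2$ have support $e$, vector $\xi\in L^2(M)_+$, and modular operator $\Delta$ on $eL^2(M)e$. Then $\omega(y)=\omega(eye)$. For $y\in(eMe)^n$ we can write
$$\omega(y)=\langle y\xi,\zeta\rangle=\langle\Delta^{1/2}y\xi,\zeta'\rangle,\qquad\|\zeta\|\le\sqrt2\,\alpha,\quad\|\zeta'\|\le\sqrt2\,\beta.$$
As $eMe\,\xi$ is a core for $\Delta^{1/2}$, we have $\zeta=\Delta^{1/2}\zeta'$. Hence $\|\Delta^{1/4}\zeta'\|^2\le2\alpha\beta$. Also
$$\|\Delta^{1/4}eve\,\xi\|^2=\sum\langle v_i\xi,\xi v_i\rangle=\langle T_v\xi,\xi\rangle\le\varepsilon^2.$$
Thus $|\omega(v)|\le\varepsilon\sqrt{2\alpha\beta}\le\varepsilon(\alpha+\beta)$. $\square$

**Proposition 6.** *Suppose that there is no conditional expectation of $M$ onto $N$, and let $0<\varepsilon\le1$. For some $d$ there is a finite family $v$ in $M_d(N)$, with $\|v\|_c\le1$, such that*

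(i) *$v=a+b$ for families $a,b$ in $M_d(M)$ with $\|a\|_c\le\varepsilon$ and $\|b\|_r\le\varepsilon$;*

(ii) *$\|a'\|_c+\|b'\|_r\ge1/2$ whenever $v=a'+b'$ with $a',b'$ in $M_d(N)$.*

*Proof.* 1. Suppose that there were expectations $E_e:eMe\to eNe$ for all $\sigma$-finite projections $e\in N$. A cluster point of the maps $m\mapsto E_e(eme)$ would then be an expectation onto $N$. So some $\sigma$-finite corner has no expectation.

Expectations on orthogonal central summands of this corner can be added. We may therefore remove a maximal family of such summands. This leaves a non-zero corner $eNe\subseteq eMe$ for which the conclusion of Lemma 4 is false. Decompositions over $N$ can be compressed by $e$, so we may assume that $e=1$.

2\. Choose $C$ with $(\varepsilon^2/2)^{1/C}\ge2/3$. By Lemma 4, some $\mathcal L$ has $\lambda_M(\mathcal L)>C\lambda_N(\mathcal L)$. After scaling $\mathcal L$, the norm of $\exp(-\mathcal L)$ is $\varepsilon^2/2$ on $L^2(M_d(M))$ and at least $2/3$ on $L^2(M_d(N))$.

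Put $h=c+\sum y_i^2$. For large $m$ consider the family of self-adjoint elements
$$u=\big((1-2h/m)^{1/2},\ (2/m)^{1/2}y_1,\ \dots,\ (2/m)^{1/2}y_n\big).$$
Their squares have sum $1-2c/m\le1$. On both Hilbert spaces, $T_u=1-\mathcal L/m+O(m^{-2})$ in norm. Let $v$ be the family of all products of $m$ members of $u$. Then $\|v\|_c,\|v\|_r\le1$, and $T_v=T_u^m$ tends in norm to $\exp(-\mathcal L)$. For large $m$, the norm of $T_v$ is thus at most $\varepsilon^2$ on $L^2(M_d(M))$ and at least $1/2$ on $L^2(M_d(N))$.

Lemma 5 gives (i). For (ii), let $\eta,\eta'$ be unit vectors in $L^2(M_d(N))$. Then
$$|\langle T_v\eta,\eta'\rangle|=\Big|\sum\langle a_i'\eta,\eta'v_i\rangle+\sum\langle\eta v_i^*,b_i'^*\eta'\rangle\Big|\le\|a'\|_c+\|b'\|_r.\qquad\square$$

For $Z\in M_l(M)$ put $\|Z\|_2=\|(\mathrm{tr}\otimes\mathrm{id})(Z^*Z)\|^{1/2}$, where $\mathrm{tr}$ is the normalised trace of $M_l$. The truncation in the next proof is familiar from the non-commutative Khintchine inequality [**8**].

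**Lemma 7.** *Suppose that $N$ is properly infinite and that there is no conditional expectation of $M$ onto $N$. Let $k\ge1$. For all sufficiently large $l$ there is $W\in M_l(N)$ such that*

(i) *for each $R>0$, some $Z\in M_l(M)$ satisfies $\|Z\|\le R$ and $\|W-Z\|_2\le k^{-1/2}+5/R$;*

(ii) *every $Z\in M_l(N)$ satisfies $\sqrt2\,\|W-Z\|_2+k^{-1/2}\|Z\|\ge1/2$.*

*Proof.* Each inclusion $M_d(N)\subseteq M_d(M)$ is isomorphic to $N\subseteq M$. We may therefore take the family $v=a+b$ of Proposition 6 in $N^n$, with $\varepsilon=k^{-1/2}$. Note that $\|b\|_c\le2$.

Let $g_{ij}$, for $i\le n$ and $j\le k$, be independent uniformly distributed cube roots of unity. They are defined on a set $\Omega$ of size $3^{nk}$ with uniform mean $\mathbb E$. For $f:\Omega\to M_k(M)$ write $\|f\|_2=\|\mathbb E f^*f\|^{1/2}$. For $y\in M^n$ put
$$\hat y=\sum_{i,j}g_{ij}\,e_{1j}\otimes y_i,$$
so that $\|\hat y\|_2=\|y\|_c$.

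1\. Write $\hat b=\sum g_\alpha B_\alpha$, where $\alpha=(i,j)$. Then $\sum B_\alpha^*B_\alpha\le4$ and $\sum B_\alpha B_\alpha^*\le k\varepsilon^2=1$. Hence
$$\mathbb E(\hat b^*\hat b)^2=\Big(\sum B_\alpha^*B_\alpha\Big)^2+\sum_{\alpha\ne\beta}B_\alpha^*B_\beta B_\beta^*B_\alpha\le20.$$
The function $f=\hat b\,\chi_{[0,R]}(|\hat b|)$ is bounded by $R$, and $|\hat b-f|^2\le R^{-2}|\hat b|^4$. Consequently
$$\|\hat v-f\|_2\le\|\hat a\|_2+\|\hat b-f\|_2\le k^{-1/2}+5/R.\tag{6}$$

2\. Let $f:\Omega\to M_k(N)$ be bounded by $R$, and let $\delta=\|\hat v-f\|_2$. Put $c_{ij}=\mathbb E(\bar g_{ij}f_{1j})$. Bessel's inequality, applied to columns and to rows, gives
$$\sum_i(v_i-c_{ij})^*(v_i-c_{ij})\le\delta^2\quad\text{for each }j,\qquad\sum_{i,j}c_{ij}c_{ij}^*\le R^2.$$
The family $b_i'=k^{-1}\sum_jc_{ij}$ therefore has $\|v-b'\|_c\le\delta$ and $\|b'\|_r\le k^{-1/2}R$. By Proposition 6(ii),
$$\|\hat v-f\|_2+k^{-1/2}R\ge1/2.\tag{7}$$

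3\. Identify $M_k(M)$ with $M$ once more. For $l\ge|\Omega|$, let $W$ be the diagonal matrix which repeats $\hat v(\omega)$ exactly $\lfloor l/|\Omega|\rfloor$ times for each $\omega\in\Omega$, and has zeros in the remaining places. The repeated entries fill at least half of the diagonal.

Now (6) gives (i). Given $Z\in M_l(N)$, let $f(\omega)$ be the mean of its diagonal entries in the places assigned to $\omega$. Then $f$ is bounded by $\|Z\|$, and convexity gives $\|\hat v-f\|_2\le\sqrt2\,\|W-Z\|_2$. So (7) gives (ii). $\square$

## 4. Failure of the slice map property.

**4.1.** The group $\Gamma=SL_3(\mathbb Z)$ has property (T), and it has irreducible unitary representations of arbitrarily large finite dimension. Let $\pi_k$ be such representations, with dimensions $l_1<l_2<\cdots$. Put
$$\mathbb B=\prod_kM_{l_k},\qquad\mathcal M=\prod_kM_{l_k}(M),\qquad\mathcal N=\prod_kM_{l_k}(N).$$
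Let $\pi=(\pi_k\otimes1)_k$, with values in $\mathcal M$, and let $\bar\pi=(\bar\pi_k)_k$, with values in $\mathbb B$.

Property (T) provides a projection $p$ in the C\*-subalgebra of $\mathcal M\otimes_{\max}\mathbb B$ generated by the unitaries $\pi(g)\otimes\bar\pi(g)$. In every representation, $p$ projects onto their common fixed vectors. By Schur's lemma, the image of $p$ in $\mathcal M\otimes\mathbb B$ is $\bigoplus_kp_k$, where $p_k\in M_{l_k}\otimes M_{l_k}$ is the projection onto $\mathbb C\sum_ie_i\otimes e_i$. For $Z\in M_{l_k}(M)$ and $d\in M_{l_k}$,
$$\|(Z\otimes1)p_k\|=\|Z\|_2,\qquad(1\otimes d)p_k=(d^{\,t}\otimes1)p_k.\tag{8}$$

**Lemma 8.** *For $Z=(Z_k)\in\mathcal M$ we have $\|(Z\otimes1)p\|_{\max}\le\sup_k\|Z_k\|_2$.*

*Proof.* Represent $\mathcal M\otimes_{\max}\mathbb B$ faithfully. A unit vector in the range of $p$ defines a state $\psi$ of $\mathcal M$ which is invariant under $\mathrm{Ad}\,\pi(\Gamma)$. It suffices to show that $\psi=\psi\circ E$, where $E=\prod_k(\mathrm{tr}\otimes\mathrm{id})$.

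By Day's convexity argument, $\psi$ is a weak\* limit of normal states which are asymptotically invariant in norm. By the Powers–Størmer–Araki inequality, their vectors in $L^2(\mathcal M)_+$ are asymptotically invariant under $\eta\mapsto\pi(g)\eta\pi(g)^*$. By property (T), their distance from the subspace of invariant vectors tends to $0$. An invariant vector commutes with $\pi(\Gamma)''=\mathbb B\otimes1$, so its vector functional is unchanged by composition with $E$. The same is therefore true of $\psi$. $\square$

A von Neumann algebra which is not nuclear as a C\*-algebra contains a possibly non-unital copy of $\prod_nM_n$ [**22**]. Every properly infinite von Neumann algebra is of this kind.

**Theorem 9.** *Let $N\subseteq M$ be von Neumann algebras with $N$ properly infinite. The following conditions are equivalent.*

(i) *There is a conditional expectation of $M$ onto $N$.*

(ii) *$F(N,D)=N\otimes D$ for every C\*-algebra $D$.*

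(iii) *$F(N,D)=N\otimes D$ for some non-nuclear von Neumann algebra $D$.*

*If they fail and $D$ is a non-nuclear von Neumann algebra, then some element of $M\otimes_{\max}D$ commutes with $(N'\cap M)\otimes1$ and has image in $F(N,D)\setminus(N\otimes D)$.*

*Proof.* If $E$ is an expectation and $x\in F(N,D)$, then $x$ and $(E\otimes\mathrm{id})(x)$ have the same slices, so they are equal. Thus (i) implies (ii), and (ii) clearly implies (iii). It remains to prove the last assertion when (i) fails.

1\. Choose the dimensions $l_k$ large enough for Lemma 7 to give $W_k\in M_{l_k}(N)$. For $j\ge1$ define $Z^{(j)}\in\mathcal M$ as follows. For $k\le j^2$ put $Z_k^{(j)}=W_k$. For $k>j^2$ use Lemma 7(i) with $R=j$. Then
$$\sup_k\|W_k-Z_k^{(j)}\|_2\le6/j.$$
By Lemma 8, the limit
$$x=\lim_j(Z^{(j)}\otimes1)p$$
exists in $\mathcal M\otimes_{\max}\mathbb B$.

Let $u$ be a unitary in $N'\cap M$, acting diagonally in $\mathcal M$. It commutes with $p$ and with each $W_k$, so $\|[Z_k^{(j)},u]\|_2\le12/j$ for all $k$. Lemma 8 now shows that $[x,u\otimes1]=0$.

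2\. By (8), the image of $x$ in $\mathcal M\otimes\mathbb B$ is
$$\bar x=\bigoplus_k(W_k\otimes1)p_k.$$
All its slices lie in $\mathcal N$.

Suppose that $\|\bar x-\sum_{s=1}^ma_s\otimes d_s\|\le1/4$, with $a_s\in\mathcal N$ and $d_s\in\mathbb B$. Put $Z_k=\sum_sa_{s,k}\,d_{s,k}^{\,t}\in M_{l_k}(N)$. Multiplying on the right by $p_k$ and using (8) gives $\|W_k-Z_k\|_2\le1/4$. On the other hand, $\|Z_k\|\le\sum_s\|a_s\|\|d_s\|$ for every $k$. Letting $k\to\infty$ in Lemma 7(ii) yields $\sqrt2/4\ge1/2$, which is false. Hence $\bar x\notin\mathcal N\otimes\mathbb B$.

3\. Choose isometries $s_{k,i}\in N$, for $k\ge1$ and $i\le l_k$, whose range projections are orthogonal and have sum $1$. The map
$$\iota(Z)=\sum_{k,i,j}s_{k,i}(Z_k)_{ij}s_{k,j}^*$$
embeds $\mathcal M$ in $M$. It sends $\mathcal N$ into $N$, and it sends the diagonal copy of $u\in N'\cap M$ to $u$. It has the completely positive left inverse $\Psi(m)=\big((s_{k,i}^*ms_{k,j})_{ij}\big)_k$, and $\Psi(N)\subseteq\mathcal N$.

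Embed $\mathbb B$ in $D$. Since $\mathbb B$ is injective, this embedding has a completely positive left inverse $\Theta$. The image of $x$ in $M\otimes_{\max}D$ commutes with $(N'\cap M)\otimes1$, and its further image in $M\otimes D$ lies in $F(N,D)$. If this last element belonged to $N\otimes D$, applying $\Psi\otimes\Theta$ would give $\bar x\in\mathcal N\otimes\mathbb B$, contrary to part 2. $\square$

**Theorem 10.** *Let $P_i\subseteq B(H_i)$, for $i=1,2$, be von Neumann algebras with properly infinite commutants. For a C\*-norm $\beta$ on $B(H_1)\odot B(H_2)$ consider the formula*
$$(P_1\odot P_2)^c=\overline{P_1'\odot P_2'}\quad\text{in }B(H_1)\otimes_\beta B(H_2).\tag{9}$$
*The following conditions are equivalent.*

(i) *$P_1$ and $P_2$ are injective.*

(ii) *Formula (9) holds for the minimal norm.*

(iii) *Formula (9) holds for the maximal norm.*

(iv) *Formula (9) holds for at least one C\*-norm.*

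*Proof.* A von Neumann algebra is injective exactly when its commutant is. If (i) holds, applying expectations onto $P_1'$ and $P_2'$ in the two variables gives (ii), and Corollary 3 gives (iii). Each of (ii) and (iii) implies (iv).

Suppose that $P_1$, say, is not injective. Apply Theorem 9 with $M=B(H_1)$, $N=P_1'$ and $D=P_2'$. For any $\beta$, the resulting element maps to an element of $B(H_1)\otimes_\beta B(H_2)$ which commutes with $P_1\odot P_2$. This element is not in the closure of $P_1'\odot P_2'$, since its image in the minimal tensor product is not. So (iv) fails. $\square$

**Note.** An arbitrary inclusion $N\subseteq M$ has a conditional expectation if and only if $B(\ell^2)\bar\otimes N\subseteq B(\ell^2)\bar\otimes M$ has one. Theorem 9 thus characterises the existence of expectations for all inclusions. A completely bounded projection onto $N$ amplifies to this larger inclusion and gives (ii) there. This recovers the theorem of Christensen–Sinclair, Pisier and Haagerup quoted in the introduction.

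**4.2.** For free group factors no amplification is needed, and property (T) can be replaced by any failure of exactness. We use Kirchberg's theorem [**12**] that $D$ is exact if and only if $F(K,D)=K\otimes D$ in $B(\ell^2)\otimes D$, where $K$ denotes the compact operators.

**Theorem 11.** *Let $N\subseteq B(H)$ be a von Neumann algebra isomorphic to $L(\mathbb F_n)$, where $2\le n\le\infty$. If $D$ is a non-exact C\*-algebra, then $(N'\otimes1)^c=F(N,D)$ is strictly larger than $N\otimes D$ in $B(H)\otimes D$.*

*Proof.* 1. Choose a positive $f\in F(K,D)$ at distance more than $1$ from $K\otimes D$. If $(\eta_m)$ is a weakly null sequence of unit vectors in $\ell^2$, then $(\omega_{\eta_m}\otimes\mathrm{id})(f)\to0$ in norm. Indeed, every cluster point of the vector states $\omega_{\eta_m}$ annihilates $K$, and slices are weak\*-to-norm continuous on bounded sets of functionals.

Compressing $f$ to successive finite intervals of $\mathbb N$, we can therefore find positive elements $f_k\in M_{l_k}\otimes D$ such that $(f_k)\in(\prod M_{l_k})\otimes D$ and
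$$\|f_k\|>1,\qquad\|(\omega_\eta\otimes\mathrm{id})(f_k)\|\le k^{-2}\quad\text{for all unit vectors }\eta\in\mathbb C^{l_k}.$$
Represent $D$ faithfully on an infinite dimensional space. Choose a unit vector $\xi_k$ with $\langle f_k\xi_k,\xi_k\rangle\ge1$. After a change of basis in $\mathbb C^{l_k}$, it has a Schmidt decomposition $\xi_k=\sum_is_i\,e_i\otimes\eta_i$, with $s_i\ge0$ and the $\eta_i$ orthonormal.

2\. Let $N_0=L(\mathbb F_\infty)$, with trace $\tau$, act on $H_0=\ell^2(\mathbb F_\infty)$. Put $\mathcal N=\prod M_{l_k}(N_0)$ and $\mathcal M=\prod M_{l_k}(B(H_0))$. Fix $k$, and let $q_i$ be a projection of trace $1/k$ in the von Neumann algebra generated by the $i$th free generator. Let $r_i$ project onto the span of the reduced words which begin with a non-zero power of that generator. The $r_i$ are orthogonal, and $(1-r_i)q_i(1-r_i)=k^{-1}(1-r_i)$. Put
$$W_k=k^{1/2}\sum_ie_{ii}\otimes q_i,\qquad A_k=k^{1/2}\sum_ie_{ii}\otimes q_ir_i.$$
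Then $\|W_k-A_k\|\le1$ and
$$\|A_kf_k\|^2\le k\max_i\|f_ke_{ii}f_k\|\le\|f\|/k.$$
It follows that
$$x=(W_kf_k)_k=\big((W_k-A_k)f_k\big)_k+(A_kf_k)_k$$
belongs to $\mathcal M\otimes D$. Its slices lie in $\mathcal N$.

3\. Let $\zeta_k$ be the tensor product of $\xi_k$ with the trace vector of $N_0$. Define $\omega_k(y)=\langle y_k\zeta_k,W_k\zeta_k\rangle$ for $y\in\mathcal M\otimes D$. Since $(\mathrm{id}\otimes\tau)(W_k^*W_k)=1$, we have $\|\omega_k\|\le1$ and $\omega_k(x)\ge1$.

Let $a\in\mathcal N$ have $k$th block $(a_{ij})$, let $d\in D$, and put $d_{ij}=\langle d\eta_j,\eta_i\rangle$. Two applications of the Cauchy–Schwarz inequality give
$$\begin{aligned}|\omega_k(a\otimes d)|&=k^{1/2}\Big|\sum_{i,j}s_is_j\,d_{ij}\,\tau(q_ia_{ij})\Big|\\&\le\Big(\sum_{i,j}s_i^2\,\tau(q_ia_{ij}a_{ij}^*q_i)\Big)^{1/2}\Big(\sum_{i,j}s_j^2|d_{ij}|^2\Big)^{1/2}\le k^{-1/2}\|a\|\|d\|.\end{aligned}$$
Thus $\omega_k\to0$ pointwise on $\mathcal N\otimes D$, and $x\notin\mathcal N\otimes D$.

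4\. By Voiculescu's compression formula [**20**], a corner of $N$ of trace $(2^kl_k)^{-1}$ is a free group factor, and so contains $N_0$. Hence $\mathcal N$ embeds in $N$ as a von Neumann subalgebra. Extend this embedding to a completely positive map $\Phi:\mathcal M\to B(H)$. Then $(\Phi\otimes\mathrm{id})(x)\in F(N,D)$. If this element belonged to $N\otimes D$, the trace-preserving expectation of $N$ onto $\mathcal N$ would produce an element of $\mathcal N\otimes D$ with the same slices as $x$. That element would equal $x$, contrary to part 3. $\square$

## 5. Some open problems.

In Theorem 9, proper infiniteness is used only to place arbitrarily large matrix amplifications of $N$ inside $N$. Can it be dropped? In particular, is $F(N,B(\ell^2))\ne N\otimes B(\ell^2)$ for every non-injective II$_1$ factor $N\subseteq B(H)$? The difficulty is that the family in Proposition 6 may become very large when $N$ is replaced by a small corner.

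Theorem 11 suggests a second question. If $N\subseteq M$ is properly infinite and has no conditional expectation, does the slice map property fail for every non-exact $D$?

Finally, for a general inclusion $P\subseteq M$ with $P'\cap M$ properly infinite, Theorem 9 shows that the commutation formula in $M\otimes_{\max}B(\ell^2)$ requires a conditional expectation onto $P'\cap M$. We do not know whether this condition is sufficient beyond the cases of Theorem 2.
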